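\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{nummer}{ }[section]
\newtheorem{thm}[nummer]{\sc Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{fct}[nummer]{\sc Fact}
\newtheorem{rmk}{\sc Remark}
\renewcommand{\qedsymbol}{$\dashv$}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\SAT}{\mathrm{2SAT}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MOD}{\mathbf{MOD}}
\newcommand{\COH}{\mathbf{COH}}
\newcommand{\Sel}{\operatorname{\mathsf{Sel}}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\subs}{\subseteq}

\begin{document}

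\begin{center}
{\Large\sc Implications of Compactness Principles\\[.6ex]
for Constraint Satisfaction in $\ZF$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
For a finite relational structure $D$, the compactness principle $\K(D)$ says that a structure has a homomorphism to $D$ as soon as all its finite substructures have one. We construct a model of $\ZF$ in which $\K(D)$ holds for every $D$ with a Mal'tsev polymorphism, hence for linear equations over every finite field, while $\K(\SAT)$ fails. This answers a question of Li, Shah, Snodgrass, Thornton and Zhou, and completes the list of implications between the principles for two-element structures. We characterise the structures $D$ for which $\K(D)$ holds in the model. For conservative $D$ of any size, we show that $\ZF$ proves $\K(D)\Rightarrow\K(\SAT)$ if and only if $D$ pp-constructs $\SAT$.}
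\end{quote}

\begin{quote}
{\small {\bf key-words\/}: symmetric extensions, consistency results, Fra\"iss\'e limits, constraint satisfaction, Mal'tsev operations\\
{\bf 2020 Mathematics Subject Classification\/}: {\bf 03E35}\ 03E25\ 08A70}
\end{quote}

\section{Introduction}

A \emph{template} is a finite structure $D$ with finitely many relations. An \emph{instance} of $D$ is a structure $X$ of the same signature, and a \emph{solution} is a homomorphism $X\to D$. The \emph{compactness principle} $\K(D)$ states that an instance has a solution whenever each of its finite substructures has one. A \emph{polymorphism} of $D$ is a homomorphism from a finite power of $D$ to $D$. We write $K_2$ for a single undirected edge, $\FF_p$ for the $p$-element field with all affine relations of arity at most $3$, and $\SAT$ and $\mathrm{3SAT}$ for $\{0,1\}$ with all binary and all ternary relations, respectively. Throughout, $\ZF$ is assumed to be consistent.

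These principles were studied by Rorabaugh, Tardif and Wehlau~\cite{RTW} and by K\'atay, T\'oth and Vidny\'anszky~\cite{KTV}. All of them follow from the Boolean Prime Ideal Theorem $\BPI$. By~\cite{KTV}, $\K(D)$ is equivalent to $\BPI$ exactly when $D$ has no Taylor polymorphism, and $\K(D)\Rightarrow\K(D')$ is provable in $\ZF$ whenever $D$ pp-constructs $D'$. Li, Shah, Snodgrass, Thornton and Zhou~\cite{LSSTZ}, to whom we refer for these notions, showed that $\ZF$ proves $\K(D)$ exactly when $D$ has width~$1$. They also observed that every other two-element template is pp-equivalent to one of $K_2$, $\FF_2$, $\SAT$, $\mathrm{3SAT}$. In $\ZF$ we have
$$\K(\mathrm{3SAT})\Rightarrow\K(\FF_2)\Rightarrow\K(K_2)
\quad\text{and}\quad
\K(\mathrm{3SAT})\Rightarrow\K(\SAT)\Rightarrow\K(K_2).$$
Answering a question from~\cite{KTV}, they proved that $\K(K_2)$ implies neither of the two middle principles, and moreover that $\K(\SAT)$ does not imply $\K(\FF_2)$. They left open the one remaining case: does $\K(\FF_2)$ imply $\K(\SAT)$?

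We show that it does not, and that a much stronger hypothesis does not suffice either. A \emph{Mal'tsev algebra} is a set with a ternary operation $m$ such that $m(x,y,y)=x=m(y,y,x)$. Inverse systems $(H_d)_{d\in\Delta}$ are indexed by non-empty directed partial orders, with bonding maps $\pi_{d'd}:H_{d'}\to H_d$ for $d\le d'$. A \emph{thread} is an element of the inverse limit. Consider the following statement.
\begin{quote}
$\ML$: \emph{Every inverse system of non-empty finite Mal'tsev algebras and homomorphisms has a thread.}
\end{quote}
We construct a model $\MOD$ of $\ZF+\ML$ and determine the templates $D$ for which $\K(D)$ holds in it. The template $\SAT$ is not among them. As a further application we decide the implication $\K(D)\Rightarrow\K(\SAT)$ for all conservative templates, that is, for all list homomorphism problems. The results are collected in Theorem~\ref{thm:main}.

The plan of the construction comes from the work of Halbeisen, Plati and Shelah~\cite{HPS} on Ramsey Choice. They use as atoms a Fra\"iss\'e limit of finite sets with a selection function, and they refute an unwanted choice function by attaching a suitable finite configuration to its support. (For generic selection functions see also~\cite{Lau,YZ}.) We add a generic partial order, the device with which Mathias~\cite{Mat} refuted the Order Extension Principle. A Ramsey argument then solves every finitely solvable instance \emph{relative to a linear extension} of this order. Such arguments are familiar from proofs of $\BPI$ in models without choice, see~\cite{HL,Bla,Ran}. The main new point is that a Mal'tsev operation, guided by the selection function, removes the dependence on the linear extension, whereas a majority operation cannot. For this we adapt Moore's filling procedure for simplicial groups~\cite{Moo}, which is known to need only a Mal'tsev operation~\cite{CKP}.

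\begin{fct}\label{fct:ML}
In $\ZF$, the statement $\ML$ implies $\K(D)$ for every template $D$ with a Mal'tsev polymorphism, in particular $\K(\FF_p)$ for all primes $p$. It also implies the Axiom of Choice for families of non-empty finite sets.
\end{fct}

\begin{proof}
The solutions of a finite substructure of an instance form a Mal'tsev algebra under the pointwise action of the polymorphism. Restrictions are homomorphisms, and a thread is a solution of the whole instance. For $\FF_p$ use $x-y+z$.

Every set carries a canonical Mal'tsev operation, the \emph{discriminator}, given by $m(x,y,z)=z$ if $x=y$ and $m(x,y,z)=x$ otherwise. So the products of the finite subfamilies of a family of non-empty finite sets form an inverse system of Mal'tsev algebras, and a thread is a choice function.
\end{proof}

\section{A model in which $\boldsymbol{\ML}$ holds}

We start in a model $V$ of $\mathsf{ZFC}$. A \emph{selection poset} is a set with a strict partial order $\prec$ and a function $\Sel$ which picks an element from each non-empty finite subset. No connection between $\prec$ and $\Sel$ is required. Embeddings are injections which preserve and reflect $\prec$ and commute with $\Sel$. Two finite selection posets can be amalgamated over a common substructure: take the transitive closure of the two orders and select arbitrarily from the new sets. By Fra\"iss\'e's theorem there is a selection poset $\mathbf F$ with domain $\omega$ such that:
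\begin{itemize}
\item[(F1)] Every finite selection poset which extends a finite substructure $S$ of $\mathbf F$ embeds into $\mathbf F$ over $S$.
\item[(F2)] Every isomorphism between finite substructures of $\mathbf F$ is the restriction of an automorphism.
\end{itemize}
For a finite selection poset $S$, let $\LE(S)$ be the set of linear orders on $S$ which extend $\prec$. For $S'\subs S$, restriction $o\mapsto o|S'$ maps $\LE(S)$ onto $\LE(S')$. A pair $(S,o)$ with $o\in\LE(S)$ is an \emph{ordered selection poset}.

A class of finite structures has the \emph{Ramsey property} if for all $P,B$ in the class and all $k\ge1$ there is a $C$ in the class such that the following holds: for every $k$-colouring of the embeddings $P\to C$ there is an embedding $g:B\to C$ for which all the maps $g\circ e$, with $e:P\to B$ an embedding, have the same colour. By iteration, one can then treat finitely many $P$ and finitely many colourings at once. We use two known instances.
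\begin{itemize}
\item Finite posets with a linear extension have the Ramsey property \cite{NR84,PTW}.
\item Finite linearly ordered sets with a selection function have the Ramsey property. This is a case of the theorem of Abramson--Harrington and Ne\v set\v ril--R\"odl on linearly ordered sets with coloured subsets \cite{AH,NR77}. Indeed, on an ordered set a selection function is just a colouring of the $j$-element subsets with $j$ colours, and only $j\le|B|$ matters.
\end{itemize}
A standard product argument (cf.~\cite{Bod}) combines the two.

\begin{prp}\label{prp:ramsey}
Finite ordered selection posets have the Ramsey property.
\end{prp}

\begin{proof}
Let $P,B,k$ be given. Write $P_1,B_1$ for the reducts without $\Sel$, and $P_2,B_2$ for the reducts without $\prec$. Choose a witness $C_2$ for $P_2,B_2,k$, and let $N$ be the number of embeddings $P_2\to C_2$. Choose a witness $C_1$ for $P_1,B_1,k^N$.

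Order $C=C_1\times C_2$ lexicographically, and put $(x,y)\prec(x',y')$ iff $x\prec x'$. If the second projection is injective on $z\subs C$, let $\Sel(z)$ be the element whose second coordinate is selected in $C_2$. Otherwise let $\Sel(z)=\min z$. Any two embeddings $e_1:P_1\to C_1$ and $e_2:P_2\to C_2$ give an embedding $(e_1,e_2):P\to C$, and likewise for $B$.

Given a colouring $\chi$, colour $e_1$ by the function $e_2\mapsto\chi(e_1,e_2)$. Take $g_1:B_1\to C_1$ on which this colouring has a constant value $\chi'$, and then $g_2:B_2\to C_2$ on which $\chi'$ is constant. The embedding $(g_1,g_2)$ is as required.
\end{proof}

Since $\ML$ speaks about sets of arbitrary rank, we do not pass through a permutation model and a transfer theorem. We represent the points of $\mathbf F$ directly by sets of Cohen reals; see~\cite{Jec} for symmetric extensions. Let $I=\omega\times\omega$, let $\mathbb P$ consist of the finite partial functions from $I\times\omega$ to $2$, and let $G$ be $\mathbb P$-generic over $V$. It adds pairwise distinct reals $r_i\in2^\omega$ for $i\in I$. Put
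$$a_k=\{r_{(k,l)}:l\in\omega\},\qquad A=\{a_k:k\in\omega\},\qquad R=\bigcup A.$$
The sets $a_k$ are pairwise disjoint and dense in $2^\omega$. For $r\in R$, let $[r]$ be the member of $A$ which contains $r$. We transport $\prec$ and $\Sel$ from $\mathbf F$ to $A$ along $k\mapsto a_k$.

Let $\mathcal G$ be the group of all permutations $\sigma$ of $I$ for which there is an automorphism $\bar\sigma$ of $\mathbf F$ with $\sigma[\{k\}\times\omega]=\{\bar\sigma(k)\}\times\omega$ for all $k$. Let $\MOD$ be the symmetric extension given by $\mathcal G$, with the finite subsets of $I$ as supports. The selection poset $(A,\prec,\Sel)$ has a $\mathcal G$-invariant name and belongs to $\MOD$.

If we use all permutations of $I$ instead of $\mathcal G$, we obtain the basic Cohen model, which we call $\COH$. Hence $R\in\COH\subs\MOD$. By the theorem of Halpern and L\'evy~\cite{HL}, $\BPI$ holds in $\COH$. So in $\COH$ every finitely satisfiable propositional theory is satisfiable.

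\begin{rmk}\label{rmk:restrict}
Let $E\subs I$ be finite, and write $p|E$ for the restriction of a condition $p$ to $E\times\omega$. Suppose that the names in a formula $\psi$ are fixed by all $\sigma\in\fix(E)$ with $\bar\sigma=\mathrm{id}$. If $p$ forces $\psi$, then so does $p|E$. Indeed, given $q\le p|E$, some such $\sigma$ moves the indices used by $p$ outside $E$ to indices not used by $q$. Then $\sigma p$ forces $\psi$ and is compatible with $q$.
\end{rmk}

A \emph{local thread} of an inverse system $(H_d)_{d\in\Delta}$ is a set $W$ of triples $(d,S,g)$, where $S\subs A$ is finite and $g:\LE(S)\to H_d$, such that every $d\in\Delta$ occurs in some triple, and
\begin{equation}\label{eq:local}
\pi_{d'd}\big(g'(o|S')\big)=g(o|S)
\end{equation}
whenever $(d,S,g),(d',S',g')\in W$, $d\le d'$ and $o\in\LE(S\cup S')$.

\begin{prp}\label{prp:local}
In $\MOD$, every inverse system of non-empty finite sets has a local thread.
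\end{prp}

\begin{proof}
We argue in $V[G]$. Let $\mathcal H=(H_d)_{d\in\Delta}\in\MOD$ be the given system. We express the existence of a thread by a propositional theory $T$, and derive from $T$ a theory $T^*$ which lies in $\COH$.

\medskip\noindent\emph{Step 1: The theory $T$.}
A \emph{marker} is a triple $(\mathcal H',d,h)$, where $\mathcal H'$ is any inverse system of non-empty finite sets, $d$ is one of its indices, and $h\in H'_d$. The markers with first entry $\mathcal H$ form a set in $\MOD$. So there is in $V$ a sequence $\langle\dot y_\alpha:\alpha<\kappa\rangle$ of hereditarily symmetric names whose values include all these markers. Let the tuple $\vec\imath_\alpha$ enumerate a support of $\dot y_\alpha$, and let $\dot c$ be the canonical name for the set of all pairs
$$\big\langle(\alpha,\dot r_{\sigma\vec\imath_\alpha}),\;\sigma\dot y_\alpha\big\rangle
\qquad(\alpha<\kappa,\ \sigma\in\mathcal G).$$
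This name is hereditarily symmetric and $\mathcal G$-invariant. If $\sigma\vec\imath_\alpha=\sigma'\vec\imath_\alpha$, then $\sigma\dot y_\alpha=\sigma'\dot y_\alpha$. Hence its value is a function $c\in\MOD$ with $\dom(c)\subs\kappa\times R^{<\omega}$, and the range of $c$ contains all markers of $\mathcal H$.

Take the elements of $\kappa\times R^{<\omega}$ as propositional variables. The theory $T$ has the following axioms, where $\mathcal H'$ is arbitrary.
\begin{itemize}
\item[(T1)] $x_1\vee\dots\vee x_n$, whenever $c(x_1),\dots,c(x_n)$ are markers $(\mathcal H',d,h_l)$ with the same $\mathcal H'$ and $d$, and $\{h_1,\dots,h_n\}=H'_d$.
\item[(T2)] $\neg x\vee\neg x'$, whenever $c(x)=(\mathcal H',d,h)$ and $c(x')=(\mathcal H',d',h')$ are markers with $d\le d'$ and $\pi_{d'd}(h')\ne h$.
\end{itemize}
This theory is finitely satisfiable. For each of the finitely many systems mentioned in a finite part of $T$, take an index above all the indices mentioned and an element at that index, and declare a variable true iff it marks a projection of this element. Since we admitted all systems $\mathcal H'$, the definition of $T$ has $c$ as its only parameter.

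\medskip\noindent\emph{Step 2: A description of $T$ in $V$.}
The \emph{type} of a tuple $\vec a$ in a selection poset is the isomorphism type of the substructure formed by its entries, with these entries named. Repetitions are allowed. \emph{Ordered types} of tuples in ordered selection posets are defined in the same way. We code both by hereditarily finite sets. The type of $\vec r\in R^n$ is the type of $[\vec r\,]=([r_0],\dots,[r_{n-1}])$. For $\vec\jmath\in n^{<\omega}$, we write $\vec r\circ\vec\jmath$ for the tuple of entries of $\vec r$ listed by $\vec\jmath$, and we define $\theta\circ\vec\jmath$ accordingly for an ordered type $\theta$.

An $n$-ary \emph{pattern} is a propositional formula $\phi$ with variables in $\kappa\times n^{<\omega}$. For $\vec r\in R^n$, let $\phi[\vec r\,]$ be obtained by replacing each $(\alpha,\vec\jmath\,)$ with $(\alpha,\vec r\circ\vec\jmath\,)$. Every axiom of $T$ is of the form $\phi[\vec r\,]$ for some injective $\vec r$.

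Let $\Sigma$ be the set of all triples $(\phi,\tau,\vec u)$, consisting of an $n$-ary pattern, a type of $n$-tuples, and an $n$-tuple of (codes for) basic open subsets of $2^\omega$, such that every condition forces
$$\text{``$\phi[\vec r\,]\in T$ for all $\vec r\in R^n$ of type $\tau$ with $r_j\in u_j$ for all $j<n$''.}$$
Note that $\Sigma\in V$.

\medskip\noindent\textbf{Claim.} If $\vec r$ is injective of type $\tau$ and $\phi[\vec r\,]\in T$, then there is a $\vec u$ with $\vec r\in\prod_j u_j$ and $(\phi,\tau,\vec u)\in\Sigma$.

\medskip
Write $\vec r=r_{\vec\imath}$ and let $p\in G$ force $\phi[\dot r_{\vec\imath}]\in T$. By Remark~\ref{rmk:restrict} we may assume that $p$ uses only the indices in $\vec\imath$. Extending $p$ within $G$, we may further assume that it just prescribes pairwise incomparable initial segments of the reals in $\vec r$. Let $u_0,\dots,u_{n-1}$ be the corresponding disjoint open sets.

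Suppose that, in some generic extension, $r_{\vec\imath\,'}$ has type $\tau$ and lies in $\prod_ju_j$. Then $\vec\imath\,'$ is injective, and by (F2) there is a $\sigma\in\mathcal G$ with $\sigma\vec\imath=\vec\imath\,'$. The condition $\sigma p$ belongs to the generic filter in question, and since $\sigma\dot c=\dot c$, it forces $\phi[\dot r_{\vec\imath\,'}]\in T$. This proves the claim.

\medskip\noindent\emph{Step 3: The theory $T^*$.}
The variables of $T^*$ are the triples $(\alpha,\vec r,\theta)$, where $\alpha<\kappa$, $\vec r\in R^{<\omega}$, and $\theta$ is any ordered type of tuples of the same length as $\vec r$. Let $\phi[\vec r,\theta]$ be obtained from a pattern $\phi$ by replacing each $(\alpha,\vec\jmath\,)$ with $(\alpha,\vec r\circ\vec\jmath,\theta\circ\vec\jmath\,)$. The axioms of $T^*$ are all the formulas $\phi[\vec r,\theta]$ such that, for some $(\phi,\tau,\vec u)\in\Sigma$, we have $\vec r\in R^n\cap\prod_ju_j$ and $\theta$ becomes $\tau$ when the linear order is forgotten. The actual type of $\vec r$ plays no role here. Thus $T^*$ is defined from $\Sigma$ and $R$, and $T^*\in\COH$.

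We show that $T^*$ is finitely satisfiable. Consider axioms $\phi_l[\vec r^{\,l},\theta_l]$ for $l<N$, with witnesses $(\phi_l,\tau_l,\vec u^{\,l})\in\Sigma$. For each real $r$ occurring in one of the tuples $\vec r^{\,l}$, let $u_r$ be the intersection of all $u^l_j$ with $r^l_j=r$. This is a non-empty open set.

Let $B$ be a finite ordered selection poset in which all the $\theta_l$ are realised. Tuples of a given ordered type correspond to embeddings of a fixed finite structure. So by Proposition~\ref{prp:ramsey} there is a finite ordered selection poset $C$ with the following property. Whenever we are given, for each variable $(\alpha,\vec r,\theta)$ occurring in our axioms, a $2$-colouring of the tuples of ordered type $\theta$ in $C$, there is a copy of $B$ on which each of these colourings is constant. By (F1) we may assume that the underlying selection poset of $C$ is a substructure of $A$.

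For each of our reals $r$ and each $a\in C$, choose $y(r,a)\in a\cap u_r$, and apply $y$ to pairs of tuples coordinatewise. If $\vec a$ is a tuple of type $\tau_l$ in $C$, then $y(\vec r^{\,l},\vec a)$ has type $\tau_l$ and lies in $\prod_ju^l_j$. Hence
$$\phi_l\big[y(\vec r^{\,l},\vec a)\big]\in T.$$
Let $w$ be a truth assignment which satisfies these finitely many formulas. To the variable $(\alpha,\vec r,\theta)$ we associate the colouring $\vec a\mapsto w(\alpha,y(\vec r,\vec a))$. Take a copy $B'$ of $B$ on which all the colourings are constant, and give each variable the constant value of its colouring. For $l<N$, choose $\vec a$ in $B'$ of ordered type $\theta_l$. Then $\phi_l[\vec r^{\,l},\theta_l]$ receives the truth value that $w$ gives to $\phi_l[y(\vec r^{\,l},\vec a)]$, so it is true.

Finite satisfiability is absolute. Therefore $T^*$ has a satisfying assignment $w^*\in\COH\subs\MOD$.

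\medskip\noindent\emph{Step 4: The local thread.}
Now we work in $\MOD$. Let $S\subs A$ be finite and $o\in\LE(S)$. For a variable $x=(\alpha,\vec r\,)$ whose reals lie in $\bigcup S$, put
$$w_o(x)=w^*(\alpha,\vec r,\theta),\qquad\text{where $\theta$ is the ordered type of $[\vec r\,]$ in $(S,o)$.}$$
This value does not change if $(S,o)$ is extended. By the Claim and the definition of $T^*$, the assignment $w_o$ satisfies every axiom of $T$ whose reals lie in $\bigcup S$.

Let $d\in\Delta$ and let $x_1,\dots,x_n$ be any variables with $c(x_l)=(\mathcal H,d,h_l)$ and $\{h_1,\dots,h_n\}=H_d$. Let $S$ be the set of all $[r]$ for $r$ occurring in these variables. For $o\in\LE(S)$, (T1) gives an $l$ for which $w_o(x_l)$ is true, and by (T2) the element $g(o):=h_l$ does not depend on the choice of $l$. Let $W$ be the set of all triples $(d,S,g)$ obtained in this way. Every $d$ occurs, and \eqref{eq:local} follows from~(T2).
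\end{proof}

To turn a local thread into a thread we have to average over linear extensions. For finite $S\subs A$, let $M(S)$ be the free Mal'tsev algebra on the set $\LE(S)$, that is, the algebra of terms in $m$ modulo the two Mal'tsev identities. Maps between sets of generators extend uniquely to homomorphisms. In particular, for $S'\subs S$ we have a restriction homomorphism $x\mapsto x|S'$ from $M(S)$ to $M(S')$.

\begin{prp}\label{prp:average}
In $\MOD$ there is a function which assigns to each finite $S\subs A$ an element $t_S\in M(S)$, such that $t_S|S'=t_{S'}$ whenever $S'\subs S$.
\end{prp}

\begin{proof}
We define $t_S$ by recursion on $|S|$. Let $t_\emptyset$ be the only generator of $M(\emptyset)$. For $|S|=n\ge1$, enumerate $S$ as $b_1,\dots,b_n$, where $b_k$ is the element which $\Sel$ picks among the $\prec$-minimal elements of $S\setminus\{b_1,\dots,b_{k-1}\}$. This enumeration is a linear extension $x_0\in\LE(S)$. Write $S_k=S\setminus\{b_k\}$ and $S_{jk}=S_j\cap S_k$.

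Define $s_k:\LE(S_k)\to\LE(S)$ by inserting $b_k$ \emph{as late as possible}: immediately before the first element $b$ with $b_k\prec b$, or at the end if there is no such element. By transitivity of $\prec$, all the $\prec$-predecessors of $b_k$ then come before $b_k$, so the result is a linear extension. For $j<k$, the same rule defines $s_{jk}:\LE(S_{jk})\to\LE(S_j)$. Since $b_k\not\prec b_j$, deleting $b_j$ does not change the element before which $b_k$ is inserted. Therefore
\begin{equation}\label{eq:insert}
s_k(x)|S_k=x\qquad\text{and}\qquad s_k(x)|S_j=s_{jk}(x|S_{jk})\quad\text{for }j<k.
\end{equation}
These identities hold for the generators, and hence for all $x\in M(S_k)$.

For $k=1,\dots,n$ put
$$x_k=m\big(s_k(t_{S_k}),\;s_k(x_{k-1}|S_k),\;x_{k-1}\big)\in M(S).$$
We show by induction on $k$ that $x_k|S_j=t_{S_j}$ for all $1\le j\le k$. For $j=k$, the first part of \eqref{eq:insert} gives
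$$x_k|S_k=m\big(t_{S_k},\;x_{k-1}|S_k,\;x_{k-1}|S_k\big)=t_{S_k}.$$
For $j<k$, we have $x_{k-1}|S_j=t_{S_j}$ by induction. So both $t_{S_k}$ and $x_{k-1}$ restrict on $S_{jk}$ to $t_{S_{jk}}$, and the second part of \eqref{eq:insert} gives
$$x_k|S_j=m\big(s_{jk}(t_{S_{jk}}),\;s_{jk}(t_{S_{jk}}),\;t_{S_j}\big)=t_{S_j}.$$
Let $t_S=x_n$. Every proper subset of $S$ lies in some $S_j$, so $t_S$ has the required restrictions. Apart from $\Sel$, no choices were made.
\end{proof}

\begin{thm}\label{thm:ML}
The statement $\ML$ holds in $\MOD$.
\end{thm}

\begin{proof}
Let $(H_d)_{d\in\Delta}$ be an inverse system of non-empty finite Mal'tsev algebras, and let $W$ be a local thread. For $(d,S,g)\in W$, let $\hat g:M(S)\to H_d$ be the homomorphism which extends $g$. Let $(d',S',g')\in W$ with $d\le d'$. By \eqref{eq:local}, the two homomorphisms
$$x\mapsto\pi_{d'd}\big(\hat g'(x|S')\big)\qquad\text{and}\qquad x\mapsto\hat g(x|S)$$
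from $M(S\cup S')$ to $H_d$ agree on the generators, so they are equal. Evaluating them at $t_{S\cup S'}$ gives $\pi_{d'd}(\hat g'(t_{S'}))=\hat g(t_S)$. The case $d=d'$ shows that $h_d:=\hat g(t_S)$ depends only on $d$. The general case shows that $(h_d)_{d\in\Delta}$ is a thread.
\end{proof}

\section{For which $\boldsymbol D$ does $\boldsymbol{\K(D)}$ hold in $\MOD$\,?}

An embedding $e:P\to P'$ of finite selection posets induces a surjection $e^*:\LE(P')\to\LE(P)$. An \emph{averaging scheme} for a template $D$ assigns to each finite selection poset $P$ a polymorphism $\mu_P:D^{\LE(P)}\to D$, in such a way that
$$\mu_{P'}(g\circ e^*)=\mu_P(g)\qquad\text{for all embeddings $e:P\to P'$ and all $g\in D^{\LE(P)}$.}$$
A scheme is determined by its values on the structures with domain contained in $\omega$. By K\"onig's Lemma, one exists iff for each $n$ there is one for the structures with domain contained in $n$. So the existence of a scheme is absolute between $V$, $\MOD$ and $V[G]$.

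\begin{prp}\label{prp:criterion}
The principle $\K(D)$ holds in $\MOD$ if and only if $D$ has an averaging scheme.
\end{prp}

\begin{proof}
Let $\mu$ be an averaging scheme, and let $X\in\MOD$ be an instance all of whose finite substructures have solutions. For finite $Z\subs X$, let $H_Z$ be the set of solutions on $Z$, and let $W$ be a local thread of this system. For $(Z,S,g)\in W$ and $v\in Z$, put
$$w(v)=\mu_S\big(o\mapsto g(o)(v)\big).$$
By \eqref{eq:local} and the coherence of $\mu$, a triple $(Z',S',g')\in W$ with $Z\subs Z'$ gives the same value. So $w$ is well defined on $X$. Each $g(o)$ is a solution on $Z$ and $\mu_S$ is a polymorphism, so $w$ is a solution.

Conversely, assume $\K(D)$ in $\MOD$. For finite $S\subs S'\subs A$, composition with the restriction map embeds the structure $D^{\LE(S)}$ into $D^{\LE(S')}$. Let $X\in\MOD$ be the direct limit of these structures. Every finite substructure of $X$ lies in a finite power of $D$, and hence has a solution. So there is a solution $w\in\MOD$. Its restrictions $w_S:D^{\LE(S)}\to D$ are polymorphisms, and they are coherent with respect to inclusions.Now work in $V[G]$ and identify $A$ with $\mathbf F$. Let $E$ be a support of a name for $w$, and let $S_0\subs\mathbf F$ be the set of first coordinates of the members of $E$. Call a finite set $S\subs\mathbf F\setminus S_0$ \emph{free} if no point of $S$ is $\prec$-comparable with a point of $S_0$, and
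$$\Sel(z)=\Sel(z\cap S_0)\qquad\text{for all $z\subs S_0\cup S$ which meet $S_0$.}$$
Subsets of free sets are free, and by (F1) every finite selection poset has a free copy.

Let $e:S\to S'$ be an isomorphism between free sets. Together with the identity on $S_0$ it is still an isomorphism, so by (F2) there is a $\sigma\in\fix(E)$ with $\bar\sigma\supseteq e$. Some $p\in G$ decides the finite function $w_S$, and by Remark~\ref{rmk:restrict} so does $p|E$. Since $\sigma$ fixes $p|E$ and the name for $w$, the isomorphism $e$ carries $w_S$ to $w_{S'}$. We may therefore define $\mu_P$ by transporting $w_S$ from any free copy $S$ of $P$. For an embedding $P\to P'$, take a free copy of $P'$ and the image of $P$ inside it. This shows that $\mu$ is an averaging scheme.
\end{proof}

The configurations which rule out an averaging scheme are the standard examples of posets of large dimension, due to Dushnik and Miller~\cite{DM}.

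\begin{cor}\label{cor:test}
Suppose that $\K(D)$ holds in $\MOD$. Let $x,y\in D$ be distinct, and let $U$ and $U'$ be relations of $D$. Assume that $U$ contains all tuples over $\{x,y\}$ with at most one entry $x$, and that $U'$ contains all tuples over $\{x,y\}$ with at most one entry $y$. Then there is a $z\in D$ with $(z,\dots,z)\in U$ and $(z,\dots,z)\in U'$.
\end{cor}

\begin{proof}
Let $\mu$ be an averaging scheme. Let $P=\{a,b\}$ be an antichain with $\Sel(P)=a$. Define $g\in D^{\LE(P)}$ by $g(o)=x$ if $a$ comes before $b$ in $o$, and $g(o)=y$ otherwise. Put $z=\mu_P(g)$.

Let $n$ be the arity of $U$. Let $P'$ consist of $2n$ points $a'_1,b'_1,\dots,a'_n,b'_n$, where the only comparabilities are $b'_i\prec a'_j$ for $i\ne j$. Put $\Sel(\{a'_i,b'_i\})=a'_i$ and select arbitrarily from the other sets. Each map $e_i:(a,b)\mapsto(a'_i,b'_i)$ is an embedding of $P$ into $P'$. In a linear extension of $P'$, at most one $a'_i$ comes before its partner $b'_i$, since two such indices would give the cycle
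$$a'_i<b'_i<a'_j<b'_j<a'_i.$$
Hence $(g(e_1^*o),\dots,g(e_n^*o))\in U$ for every $o\in\LE(P')$. Applying the polymorphism $\mu_{P'}$ yields $(z,\dots,z)\in U$.

For $U'$, use instead the comparabilities $a'_i\prec b'_j$ for $i\ne j$, with the same selections. Now at most one $b'_i$ comes before $a'_i$, and we get $(z,\dots,z)\in U'$ for the same $z$.
\end{proof}

\begin{cor}\label{cor:2sat}
The principle $\K(\SAT)$ fails in $\MOD$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:test} with $x=1$, $y=0$, $U=\{0,1\}^2\setminus\{(1,1)\}$ and $U'=\{0,1\}^2\setminus\{(0,0)\}$.
\end{proof}

A template is \emph{conservative} if every subset of its domain is one of its unary relations. Its polymorphisms then restrict to every two-element subset. We call such a subset a \emph{pair}, and we say that a pair is \emph{bad} if no polymorphism restricts on it to a semilattice operation or to the minority operation $x+y+z$. We can now state the main result.

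\begin{thm}\label{thm:main}
\begin{itemize}
\item[(a)] $\ZF+\ML$ does not prove $\K(\SAT)$. In particular, $\K(\FF_2)\Rightarrow\K(\SAT)$ is not provable in $\ZF$.
\item[(b)] For two-element templates $D$ and $D'$, the implication $\K(D)\Rightarrow\K(D')$ is provable in $\ZF$ if and only if $D'$ has width $1$ or $D$ pp-constructs $D'$.
\item[(c)] For a conservative template $D$, the implication $\K(D)\Rightarrow\K(\SAT)$ is provable in $\ZF$ if and only if $D$ pp-constructs $\SAT$, and this happens if and only if $D$ has a bad pair. If there is no bad pair, then $\ZF+\ML$ proves $\K(D)$.
\end{itemize}
\end{thm}

Part (c) needs three more propositions. They combine Bulatov's analysis of conservative templates by pairs~\cite{Bul} with a stepwise reduction of domains in the manner of~\cite{Zhu}, and they rest on the Absorption Theorem of Barto and Kozik~\cite{BK}. A non-empty subuniverse $B$ of an idempotent algebra is \emph{absorbing} if some term operation takes a value in $B$ whenever at most one of its arguments lies outside $B$. A subalgebra of a product is \emph{subdirect} if it projects onto each factor. We use the theorem in the following form.

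\begin{quote}
\emph{Let $L_1,L_2$ be finite algebras without proper absorbing subuniverses, in an idempotent variety with a term $h$ satisfying $h(x,x,y)=h(x,y,x)=h(y,x,x)$. If a subdirect subalgebra $U\subs L_1\times L_2$ is connected as a bipartite graph, then $U=L_1\times L_2$.}
\end{quote}

For the next three propositions, let $D$ be a conservative template without bad pairs. Call a pair \emph{red} if some polymorphism restricts on it to a semilattice operation, and \emph{blue} otherwise. On a blue pair every binary polymorphism is a projection, and some ternary polymorphism is the minority operation.

\begin{prp}\label{prp:h}
There is a ternary polymorphism $h$ of $D$ which is the minority operation on each blue pair, and the product of its three arguments in a semilattice on each red pair.
\end{prp}

\begin{proof}
For binary polymorphisms $f_1$ and $f_2$, the operation $f_2(f_1(x,y),f_1(y,x))$ is a semilattice operation on every pair on which $f_1$ or $f_2$ is one. So some $f_0$ is a semilattice operation on all red pairs. Replacing it with $f_0(f_0(x,y),x)$, we may assume that it is the first projection on all blue pairs.

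Suppose that $g_1$ is the minority operation on certain blue pairs but not on the blue pair $p$, and that $g_2$ is the minority operation on $p$. One of the three operations $g_1(x,y,y)$, $g_1(y,x,y)$, $g_1(y,y,x)$ then equals $y$ on $p$. Call it $b(x,y)$. It equals $x$ on the former pairs, so $b(g_1,g_2)$ is the minority operation on those pairs and on $p$. By induction, some $g$ is the minority operation on all blue pairs. Now let
$$h(x,y,z)=g\big(f_0(x,f_0(y,z)),\;f_0(y,f_0(z,x)),\;f_0(z,f_0(x,y))\big).\qedhere$$
\end{proof}

We regard each non-empty $L\subs D$ as an algebra with the operation $h$, and we put $f(x,y)=h(x,y,y)$. The operation $h$ is idempotent and satisfies $h(x,x,y)=h(x,y,x)=h(y,x,x)$, since this is true on each pair.

\begin{prp}\label{prp:cases}
For each $L\subs D$ with $|L|\ge2$, one of the following holds.
\begin{itemize}
\item[(i)] There is a non-empty $B\subsetneq L$ with $f(a,b),f(b,a)\in B$ for all $a\in L$ and $b\in B$.
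\item[(ii)] There are a quotient algebra $Q$ of $L$ with $|Q|\ge2$ and a Mal'tsev operation on the set $Q$ which preserves every subdirect subalgebra of every finite power of $Q$.
\end{itemize}
\end{prp}

\begin{proof}
Suppose that $L$ has a proper absorbing subuniverse $B$, and let $b\in B$ and $a\in L\setminus B$. Then $\{b\}$ is absorbing in $\{a,b\}$. If this pair is blue, or red with $f(a,b)=a$, then every term operation has a position at which a single $a$ among $b$'s gives the value $a$. This is impossible, so $f(a,b)=f(b,a)=b$, and (i) holds.

Otherwise let $Q$ be a simple quotient of $L$ with $|Q|\ge2$. It has no proper absorbing subuniverse, since preimages of absorbing subuniverses are absorbing. By induction on $k$, neither has $Q^k$: an absorbing subuniverse projects onto the first factor, and by idempotence each of its fibres is absorbing in $Q^{k-1}$. Every subset of $Q$ is closed under $h$, and every pair in $Q$ is isomorphic to a pair in $L$. If $h$ is the minority operation on all pairs in $Q$, then $h$ itself witnesses (ii). So assume that there are distinct $a,b\in Q$ with $f(a,b)=f(b,a)=b$.

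\medskip\noindent\textbf{Claim.} If $U\subs Q^n$ is a subdirect subalgebra, and no projection of $U$ to two coordinates is the graph of a bijection, then $U=Q^n$.

\medskip
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. All projections of $U$ to $n-1$ coordinates are full. Single out one coordinate and view $U$ as a bipartite graph between $Q^{n-1}$ and $Q$. Lying in the same connected component is a congruence of $Q$. If it is the total congruence for some choice of the coordinate, then $U=Q^n$ by the Absorption Theorem.

Otherwise it is always equality, so each coordinate of a tuple in $U$ is determined by the others. For $n=2$ this makes $U$ the graph of a bijection, which was excluded. For $n\ge3$, fix $\vec c\in Q^{n-3}$ and take tuples $(a,b,p,\vec c\,)$ and $(b,a,q,\vec c\,)$ in $U$. Applying $f$ gives $(b,b,f(p,q),\vec c\,)\in U$. Since $f(p,q)\in\{p,q\}$, this tuple differs from one of the previous two in exactly one coordinate. This contradiction proves the claim.

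Now let $U\subs Q^n$ be any subdirect subalgebra. Call two coordinates equivalent if the projection of $U$ to them is the graph of a bijection. By the Claim, $U$ projects onto the full power on a set of representatives. So $U$ is defined by conditions of the form $x_i=\beta(x_j)$ with $\beta$ a permutation of $Q$. The discriminator preserves all such conditions, and hence witnesses (ii).
\end{proof}

\begin{prp}\label{prp:conservative}
$\ZF+\ML$ proves $\K(D)$.
\end{prp}

\begin{proof}
Let $X$ be an instance all of whose finite substructures have solutions. Call a family of lists $L_v\subs D$, for $v\in X$, \emph{good} if every finite substructure has a solution $s$ with $s(v)\in L_v$ for all its elements $v$. The family with $L_v=D$ for all $v$ is good. We shall shrink it in finitely many rounds to a good family of singletons, which is a solution.

Given a good family and a finite $Z\subs X$, consider for each finite $Y\supseteq Z$ the restrictions to $Z$ of the solutions on $Y$ which respect the lists. These sets are non-empty subalgebras of $D^Z$, and they decrease as $Y$ grows. So they have the same value $H_Z$ for all sufficiently large $Y$. It follows that restriction maps $H_{Z'}$ onto $H_Z$ whenever $Z\subs Z'$. Replace each $L_v$ with $\{s(v):s\in H_{\{v\}}\}$. The family remains good, and each $H_Z$ is now a subdirect subalgebra of $\prod_{v\in Z}L_v$.

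Let $L$ be a list of maximal size, assume $|L|\ge2$, and put $J=\{v:L_v=L\}$. We apply Proposition~\ref{prp:cases} to $L$.

In case (i), replace $L_v$ with $B$ for all $v\in J$. To see that the family remains good, let $Z$ be finite. For each $v\in Z\cap J$ take some $s_v\in H_Z$ with $s_v(v)\in B$. Combining these one after another with $f$ gives an element of $H_Z$ which maps all of $Z\cap J$ into $B$.

In case (ii), the images of the algebras $H_Z$ in $Q^Z$, for finite $Z\subs J$, are subdirect. So they form an inverse system of non-empty finite Mal'tsev algebras. By $\ML$ it has a thread $(q_v)_{v\in J}$. For $v\in J$, replace $L_v$ with the congruence class $q_v\subsetneq L$. The family remains good, because for each finite $Z\subs X$ some element of $H_{Z\cap J}$ takes its values in these classes, and this element extends to an element of $H_Z$.

After this round no list equals or properly contains $L$, so $L$ never occurs as a list again. Hence after at most $2^{|D|}$ rounds all lists are singletons.
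\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Theorem~\ref{thm:ML} and Corollary~\ref{cor:2sat}, $\MOD$ is a model of $\ZF+\ML+\neg\K(\SAT)$. By Fact~\ref{fct:ML}, it satisfies $\K(\FF_2)$.

(b) Both conditions are sufficient by the results of~\cite{KTV,LSSTZ} quoted in the Introduction. Assume that neither holds. If $D$ has width $1$, then $\ZF$ proves $\K(D)$ but not $\K(D')$. Otherwise we may assume that $D$ and $D'$ are among $K_2$, $\FF_2$, $\SAT$, $\mathrm{3SAT}$. Each of these pp-constructs $K_2$, and $\mathrm{3SAT}$ pp-constructs all of them. So the cases to be excluded are the following.
$$\begin{array}{ll}
D\ne\mathrm{3SAT}=D' & \text{excluded in \cite{KTV},}\\[.5ex]
(D,D')=(K_2,\FF_2),\ (K_2,\SAT),\ (\SAT,\FF_2)\qquad & \text{excluded in \cite{LSSTZ},}\\[.5ex]
(D,D')=(\FF_2,\SAT) & \text{excluded by (a).}
\end{array}$$

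(c) Suppose that $D$ has a bad pair. By Post's classification~\cite{Pos}, an idempotent clone on two elements which contains neither a semilattice operation nor the minority operation is contained in the clone generated by the majority operation. So every binary relation on the bad pair is preserved by all polymorphisms of $D$, and is therefore pp-definable in $D$. Thus $D$ pp-constructs $\SAT$, and this in turn gives $\ZF\vdash\K(D)\Rightarrow\K(\SAT)$ by~\cite{KTV}.

If $D$ has no bad pair, then $\ZF+\ML$ proves $\K(D)$ by Proposition~\ref{prp:conservative}. Hence $\K(D)$ holds in $\MOD$, where $\K(\SAT)$ fails, and the implication is not provable in $\ZF$.
\end{proof}

\end{document}
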